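\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}
\numberwithin{equation}{section}

\newcommand{\SU}{\operatorname{SU}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\begin{document}

\title[A short proof of uniform doubling]{A short proof of uniform doubling for quotients of $\SU(2)\times\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eldredge, Gordina and Saloff-Coste showed that the left-invariant Riemannian metrics on the quotient groups of $\SU(2)\times\R^n$ are volume doubling with a constant depending only on $n$. We give a short, self-contained proof. A covering argument reduces the theorem to measuring a subset of the three-sphere, namely the endpoints of paths whose mean velocity is zero. Two calculations with quaternions then finish the proof.
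\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s.intro}

This note concerns bounds on volume growth that hold for all left-invariant geometries on a Lie group at once.

Suppose $g$ is a left-invariant Riemannian metric on a connected Lie group $G$. Write $\mu_g$ for its volume measure and $B_g(r)$ for the closed ball of radius $r$ about the identity $e$. Every ball is a left translate of one of these, so the \textbf{volume doubling constant} of $g$ is
\[
D_g=\sup_{r>0}\frac{\mu_g(B_g(2r))}{\mu_g(B_g(r))}.
\]
The group is called \textbf{uniformly doubling} when $D_g$ is bounded independently of $g$.

Eldredge, Gordina and Saloff-Coste proved in \cite{EGS18} that $\SU(2)$ is uniformly doubling, and conjectured the same for all compact connected Lie groups. Uniform doubling has since been established for step-two Carnot groups \cite{BZ}, for all nilpotent Lie groups \cite{EGS26}, and for three-parameter families of metrics on certain compact homogeneous spaces \cite{Souris}. Our subject is the following theorem, which apart from the form of the constant is \cite[Theorem~1.1]{EGS24}.

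\begin{theo}\label{main}
There is a universal constant $C$ with the following property. If $n\geqslant0$ and $G$ is the quotient of $\SU(2)\times\R^n$ by a closed normal subgroup, then $D_g\leqslant C\,9^n$ for every left-invariant Riemannian metric $g$ on $G$.
\end{theo}

The groups $\mathrm{SO}(3)$ and $\mathrm{U}(2)$ are quotients of $\SU(2)$ and $\SU(2)\times\R$ respectively, and a connected abelian Lie group $A$ is a quotient of $\R^{\dim A}$. The theorem therefore covers $\mathrm{U}(2)$ and the products of $A$ with $\SU(2)$, $\mathrm{SO}(3)$ or $\mathrm{U}(2)$. The bound obtained in \cite{EGS24} has the form $C\,16^n$.

Since the two factors need not be $g$-orthogonal, the theorem is not a formal consequence of the case $n=0$. The proof in \cite{EGS24} lifts $g$ to a normal form on a larger group. It then finds the volume of each ball, up to constants, by comparing the ball with a product of three hexagons wrapped around cylinders.

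We do not compute the volume of any ball. Instead we cover $B_g(2r)$ by boundedly many translates of $B_g(r)$. The mean velocity of a path lies in a Euclidean ball in the Lie algebra, and such a ball is easy to cover, whatever the inner product. This leaves only the paths of mean velocity zero. Their endpoints lie in $\SU(2)$ and form a set comparable to a rectangular box. Thus the normal form, the hexagons and the analysis of their overlaps are not needed, and the passage to quotients is immediate. We do not assume the case $n=0$.

Several ingredients come from earlier work. Up to constants, the sides of our box are the numbers $\rho_i$ of \cite{EGS24}. Lemma~\ref{identity} is the exponential identity of \cite[Section~5.3]{EGS24}, with a shorter proof, and its use for the lower bound follows \cite[Section~7]{EGS24}. The integral of the velocity also appears in \cite[Section~8]{EGS24}, where it is subtracted from the coordinates of a path. Our upper bound uses variation of constants and an expansion in iterated integrals; related expansions are used in \cite{EGS18,Souris}. The packing argument in Section~\ref{s.statement} is that of Ruzsa's covering lemma \cite{Ruzsa}.

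Section~\ref{s.quotients} reduces Theorem~\ref{main} to a covering statement, and Section~\ref{s.balanced} reduces that statement to paths of mean zero. In Section~\ref{s.statement} we state the estimate needed for these paths and deduce the theorem. The estimate is proved in Sections~\ref{s.identity}--\ref{s.upper}, and Section~\ref{s.consequences} recalls the analytic consequences.

\section{Coverings and quotients}\label{s.quotients}

By a \emph{path} in a Lie group we always mean a piecewise $C^1$ curve $\gamma$, defined on $[0,1]$, with $\gamma(0)=e$. Its velocity, or Maurer--Cartan form, is the Lie algebra valued function $c_\gamma=\gamma^{-1}\gamma'$, and its length is $\int_0^1|c_\gamma|_g\,dt$. Left-invariant metrics are complete, so $B_g(r)$ is the set of endpoints of paths of length at most $r$.

Put $G_n=\SU(2)\times\R^n$, with Lie algebra $\mathfrak g=\mathfrak{su}(2)\oplus\R^n$. The letters $c,C$ denote positive universal constants, not necessarily the same at each occurrence.

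\begin{theo}\label{covering}
For every left-invariant Riemannian metric $g$ on $G_n$ and every $r>0$, the ball $B_g(2r)$ can be covered by at most $C\,9^n$ left translates of $B_g(r)$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{main}, given Theorem~\ref{covering}]
Let $\pi:G_n\to G$ be the quotient map and $h$ a left-invariant metric on $G$. Choose a linear right inverse $\sigma$ of $d\pi_e$, and an inner product $g$ on $\mathfrak g$ for which $\sigma$ is isometric and has range orthogonal to $\ker d\pi_e$. Then $\pi$ does not increase lengths, and each path $\gamma$ in $G$ has a lift of the same length, namely the path with velocity $\sigma c_\gamma$. Hence $\pi(B_g(r))=B_h(r)$ for all $r$. Applying $\pi$ to the covering in Theorem~\ref{covering}, we cover $B_h(2r)$ by at most $C\,9^n$ left translates of $B_h(r)$. So $D_h\leqslant C\,9^n$.
\end{proof}

From now on we fix $g$ on $G_n$, write $B(r)=B_g(r)$, and identify $\SU(2)$ with the subgroup $\SU(2)\times\{0\}$.

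\section{Balanced paths}\label{s.balanced}

\begin{defin}
The \textbf{mean} of a path $\gamma$ in $G_n$ is $m(\gamma)=\int_0^1c_\gamma\,dt\in\mathfrak g$, and $\gamma$ is \textbf{balanced} if $m(\gamma)=0$. We let $N(r)$ be the set of endpoints of balanced paths of length at most $r$, and $P(r)$ the projection of $B(r)$ to $\SU(2)$.
\end{defin}

The $\R^n$ components of $\gamma(1)$ and $m(\gamma)$ agree, so $N(r)\subset\SU(2)$. In particular, $N(r)\subset B(r)\cap P(r)$.

If we follow a path $\gamma$ by the translate $\gamma(1)\eta$ of a path $\eta$ and reparametrize, then the endpoints multiply, while the lengths and the means add. The reversed path $\gamma(1)^{-1}\gamma(1-t)$ has endpoint $\gamma(1)^{-1}$, mean $-m(\gamma)$, and the same length as $\gamma$. Consequently
\[
N(r)^{-1}=N(r),\qquad N(r)N(s)\subset N(r+s),
\]
and the same relations hold for $B$ and $P$. Moreover,
\begin{equation}\label{e.comm}
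xyx^{-1}y^{-1}\in N(4r),\qquad xN(s)x^{-1}\subset N(s+2r)\qquad\text{for }x,y\in P(r).
\end{equation}
To see this, take paths of length at most $r$ whose endpoints project to $x$ and $y$. Each of them is used once forwards and once in reverse, so its mean cancels, as does the central $\R^n$ component of its endpoint.

The next lemma is the only step in which the value of $n$ matters.

\begin{lem}\label{net}
For each $r>0$ there is a set $M\subset G_n$ of at most $9^{n+3}$ points such that $B(2r)\subset M\,N(5r)\,B(r/2)$.
\end{lem}

\begin{proof}
Let $\Lambda$ be a maximal subset of $\{X\in\mathfrak g:|X|_g\leqslant2r\}$ whose points are more than $r/2$ apart. The balls in $\mathfrak g$ of radius $r/4$ about these points are disjoint and lie in a ball of radius $9r/4$, so $\#\Lambda\leqslant9^{n+3}$. Set $M=\exp\Lambda$.

If $\gamma$ has length at most $2r$, then $|m(\gamma)|_g\leqslant2r$, so $m(\gamma)=X+Y$ with $X\in\Lambda$ and $|Y|_g\leqslant r/2$. For any $Z\in\mathfrak g$, the path $\exp(tZ)$ has mean $Z$ and length $|Z|_g$. Therefore $\exp(-X)\,\gamma(1)\exp(-Y)$ is the endpoint of a path of mean $-X+m(\gamma)-Y=0$ and length at most $5r$.
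\end{proof}

\section{Statement of the main estimate}\label{s.statement}

We regard $\SU(2)$ as the sphere of unit quaternions and $\mathfrak{su}(2)$ as the Euclidean space of imaginary quaternions. The normalized surface measure $\nu$ on the sphere is a Haar measure.

Project the $g$-unit ball of $\mathfrak g$ to $\mathfrak{su}(2)$ along $\R^n$. The image is an ellipsoid, whose semi-axes we denote by $1/a_1\geqslant1/a_2\geqslant1/a_3$. Choose a positively oriented orthonormal frame along these axes; up to normalization, this is a Milnor basis \cite{Milnor}. Every positively oriented orthonormal frame satisfies the quaternion relations, so we may call ours $\qi,\qj,\qk$.

\begin{notation}
For $r>0$, set
\[
\alpha=\min(r/a_1,1),\qquad \beta=\min(r/a_2,1),\qquad \delta=\max\bigl(\min(r/a_3,1),\,\alpha\beta\bigr),
\]
and let $V(r)=(\beta\delta)(\alpha\delta)(\alpha\beta)$.
\end{notation}

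From the definitions,
\begin{equation}\label{e.order}
\beta^2\leqslant\alpha\beta\leqslant\delta\leqslant\beta\leqslant\alpha\leqslant1.
\end{equation}
Multiplying $r$ by $\lambda\geqslant1$ multiplies $\alpha$ and $\beta$ by at most $\lambda$, and $\delta$ by at most $\lambda^2$. Hence
\begin{equation}\label{e.V}
V(\lambda r)\leqslant\lambda^8V(r),\qquad\lambda\geqslant1.
\end{equation}

\begin{pro}\label{estimate}
For each $r>0$ there are compact sets $S,Q\subset\SU(2)$ such that
\[
S\subset N(r)\subset Q,\qquad \nu(S)\geqslant cV(r),\qquad \nu(Q)\leqslant CV(r).
\]
\end{pro}

\begin{proof}[Proof of Theorem~\ref{covering}, given Proposition~\ref{estimate}]
Take a compact set $S\subset N(r/4)$ with $\nu(S)\geqslant cV(r/4)$. Consider sets $F\subset N(5r)$ for which the translates $xS$, $x\in F$, are disjoint. These translates lie in $N(6r)$, so by \eqref{e.V},
\[
\#F\leqslant\frac{CV(6r)}{cV(r/4)}\leqslant 24^8\,\frac Cc.
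\]
Choose $F$ maximal. For every $y\in N(5r)$ the set $yS$ then meets $FS$, so that $N(5r)\subset FSS^{-1}\subset F\,B(r/2)$. Lemma~\ref{net} now gives $B(2r)\subset MF\,B(r)$.
\end{proof}

It remains to prove Proposition~\ref{estimate}.

\section{A commutator identity in $\SU(2)$}\label{s.identity}

Orthonormal imaginary quaternions $u,v$ anticommute, and $e^{\theta u}=\cos\theta+u\sin\theta$. Thus
\begin{equation}\label{e.rot}
e^{\theta u}\,v\,e^{-\theta u}=e^{2\theta u}v=v\cos2\theta+uv\sin2\theta.
\end{equation}

\begin{lem}\label{identity}
Let $s,t\in[0,1]$, $x=e^{s\qi}$ and $y=e^{t\qj}$. Put $\tau=\arctan(\cos s\tan t)\in[0,t]$ and $z=e^{-\tau\qj/2}e^{-s\qi/2}$. Then
\[
z\,(xyx^{-1}y^{-1})\,z^{-1}=e^{\varphi\qk},\qquad\text{where }\varphi=2\arcsin(\sin s\sin t).
\]
\end{lem}

\begin{proof}
Write $\kappa=\sin s\sin t$. Since $xy-yx=2\kappa\qk$, we have
\[
xyx^{-1}y^{-1}=1+2\kappa\,\qk x^{-1}y^{-1}=1-2\kappa^2+2\kappa\bigl(\cos s\sin t\;\qi+\cos t\;e^{s\qi}\qk\bigr).
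\]
By \eqref{e.rot}, conjugation by $e^{-s\qi/2}$ takes the vector in parentheses to $\cos s\sin t\;\qi+\cos t\;\qk$, which is a positive multiple of $e^{\tau\qj}\qk$. Conjugation by $e^{-\tau\qj/2}$ takes this to a positive multiple of $\qk$. So the left side of the identity is a unit quaternion whose real part is $1-2\kappa^2=\cos\varphi$ and whose imaginary part is a nonnegative multiple of $\qk$. As $0\leqslant\varphi\leqslant\pi$, it equals $e^{\varphi\qk}$.
\end{proof}

\section{The lower bound}\label{s.lower}

For a unit imaginary quaternion $u$, let $I_u(a)$ denote the arc $\{e^{tu}:|t|\leqslant a\}$.

\begin{lem}\label{arcs}
Let $u,v$ be orthonormal imaginary quaternions, and let $a,b\in[0,1]$. If $P(r)$ contains $I_u(a)$ and $I_v(b)$, then $N(8r)$ contains $I_{uv}(ab)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{identity} with $u,v,uv$ in place of $\qi,\qj,\qk$, and with $s\in[0,a]$, $t\in[0,b]$. Then $x,y\in P(r)$ and $z\in P(2r)$, so $e^{\pm\varphi uv}\in N(8r)$ by \eqref{e.comm} and the symmetry of $N(8r)$. By continuity, $\varphi$ takes every value from $0$ to $2\arcsin(\sin a\sin b)$, and the latter is at least $2(\sin1)^2ab\geqslant ab$.
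\end{proof}

\begin{proof}[Proof of Proposition~\ref{estimate}: the set $S$]
The vector $\qi/a_1$ is the projection of some $X\in\mathfrak g$ with $|X|_g\leqslant1$, and similarly for $\qj/a_2$ and $\qk/a_3$. Following the corresponding one-parameter subgroups, we see that $P(r)$ contains $I_\qi(\alpha)$, $I_\qj(\beta)$ and $I_\qk(\min(r/a_3,1))$. Lemma~\ref{arcs} gives $I_\qk(\alpha\beta)\subset N(8r)\subset P(8r)$. Hence $P(8r)$ contains $I_\qi(\alpha)$, $I_\qj(\beta)$ and $I_\qk(\delta)$. Applying the lemma to each pair of these arcs and multiplying, we obtain
\begin{equation}\label{e.box}
I_\qi(\beta\delta)\,I_\qj(\alpha\delta)\,I_\qk(\alpha\beta)\subset N(64r)^3\subset N(192r).
\end{equation}

By the inverse function theorem, there is an $\epsilon\in(0,1]$ such that the map $(t_1,t_2,t_3)\mapsto e^{t_1\qi}e^{t_2\qj}e^{t_3\qk}$ is injective on $[-\epsilon,\epsilon]^3$, with Jacobian bounded below by a positive constant. Both constants are universal, because a change of frame is an isometric automorphism of the quaternions. The image of the box $|t_1|\leqslant\epsilon\beta\delta$, $|t_2|\leqslant\epsilon\alpha\delta$, $|t_3|\leqslant\epsilon\alpha\beta$ is thus a compact set of measure at least $cV(r)$, and it lies in $N(192r)$ by \eqref{e.box}. Now replace $r$ by $r/192$ and use \eqref{e.V}.
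\end{proof}

\section{The upper bound}\label{s.upper}

\begin{lem}\label{outer}
Every element $x_0+x_1\qi+x_2\qj+x_3\qk$ of $N(r)$ satisfies
\begin{equation}\label{e.outer}
|x_1|\leqslant8\beta\delta,\qquad|x_2|\leqslant6\alpha\delta,\qquad|x_3|\leqslant6\alpha\beta.
\end{equation}
\end{lem}

\begin{proof}
If $r\geqslant a_2$, then $\alpha=\beta=\delta=1$ and there is nothing to prove. Assume $r<a_2$. Let $q$ be the $\SU(2)$ component of a balanced path of length at most $r$ ending at the given element, and write $q^{-1}q'=u_1\qi+u_2\qj+u_3\qk$. Let $\|\cdot\|$ denote the norm of $L^1[0,1]$. Each $u_l$ has integral zero, and by the definition of the $a_l$,
\[
\|u_1\|\leqslant r/a_1,\qquad\|u_2\|\leqslant r/a_2=\beta,\qquad\|u_3\|\leqslant r/a_3\leqslant\delta.
\]

Only $\|u_1\|$ can be large, and we remove $u_1$ by passing to a rotating frame. Set $\theta(t)=\int_0^tu_1$ and $p=qe^{-\theta\qi}$. Then $p(0)=1$, $p(1)=q(1)$ and $p'=pw$, where by \eqref{e.rot}
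\begin{gather*}
w=e^{\theta\qi}(u_2\qj+u_3\qk)e^{-\theta\qi}=w_2\qj+w_3\qk,\\
w_2=u_2\cos2\theta-u_3\sin2\theta,\qquad w_3=u_2\sin2\theta+u_3\cos2\theta.
\end{gather*}
Since $|\sin\theta|\leqslant\alpha$, we have $|\sin2\theta|\leqslant2\alpha$ and $|1-\cos2\theta|\leqslant2\alpha^2$. Together with \eqref{e.order}, this gives $\|w\|\leqslant\beta+\delta\leqslant2\beta$ and $\|w_3\|\leqslant2\alpha\beta+\delta\leqslant3\delta$. Because $u_2$ and $u_3$ have integral zero, it also gives
\begin{align*}
\Bigl|\int_0^1w_2\Bigr|&\leqslant\|w_2-u_2\|\leqslant2\alpha^2\beta+2\alpha\delta\leqslant4\alpha\delta,\\
\Bigl|\int_0^1w_3\Bigr|&\leqslant\|w_3-u_3\|\leqslant2\alpha\beta+2\alpha^2\delta\leqslant4\alpha\beta.
\end{align*}

Substitute the equation $p(t)=1+\int_0^tpw$ into itself twice. As $|p|=1$, the result is
\[
p(1)=1+\int_0^1w(t)\,dt+\iint_{0<s<t<1}w(s)w(t)\,ds\,dt+R,\qquad|R|\leqslant\frac{\|w\|^3}{6}\leqslant2\beta^3.
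\]
The single integral has no $\qi$ component. The imaginary part of $w(s)w(t)$ is $\bigl(w_2(s)w_3(t)-w_3(s)w_2(t)\bigr)\qi$. So the double integral has no $\qj$ or $\qk$ component, and its $\qi$ component has absolute value at most $\|w_2\|\,\|w_3\|\leqslant6\beta\delta$. Finally, $\beta^3\leqslant\beta\delta\leqslant\alpha\delta\leqslant\alpha\beta$ by \eqref{e.order}, and \eqref{e.outer} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{estimate}: the set $Q$]
Let $Q$ be the set of unit quaternions satisfying \eqref{e.outer}. Then $\nu(Q)$ is a fixed multiple of the volume of the cone $\{tx:0\leqslant t\leqslant1,\ x\in Q\}\subset\R^4$. This cone lies in the box defined by \eqref{e.outer} and $|x_0|\leqslant1$, whose volume is a fixed multiple of $V(r)$.
\end{proof}

This completes the proof of Theorems~\ref{covering} and~\ref{main}.

\section{Consequences}\label{s.consequences}

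The applications listed in \cite[Theorem~9.1]{EGS24} require only a bound on $D_g$. They include the Poincar\'e and parabolic Harnack inequalities, two-sided heat kernel bounds and, for compact quotients, spectral estimates, all with constants depending only on $n$. By the proof above, none of them needs the explicit estimate for the volume of balls in \cite[Theorem~4.2]{EGS24}. That estimate carries more information than Theorem~\ref{main}, and we have not reproved it.

\end{document}
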